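\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\proof}{\noindent{\sl Proof.\/} }
\newcommand{\qed}{\hfill$\diamondsuit$\medskip}

\begin{document}
\title{\sl The best constant in a scale invariant fourth order inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} {\sl We determine the best constant $I$ in the inequality
$\int_\R u''^2\,dx-\int_\R u''u^2\,dx\ge I\int_\R u^4\,dx$
of Benguria, Catto, Dolbeault and Monneau. It equals $-16/\kappa^2$, where $\kappa$ is the first point beyond $8$ at which all polynomials of an explicit sequence are nonnegative. We prove that $-0.1580500<I<-0.1580496$, and that the difference of the two sides is the integral of a square. The analogous constant on $\R^d$ equals $-1/4$ if and only if $d\ge6$.}

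\medskip\noindent{\small{\bf AMS classification.} 26D10, 49K15, 34C25}

\section{Introduction}

This paper is concerned with the best constant $I$ in
\begin{equation}\label{ineq}
\int_\R u''^2\,dx-\int_\R u''u^2\,dx\ge I\int_\R u^4\,dx\qquad(u\in L^4(\R),\ u''\in L^2(\R)).
\end{equation}
The three integrals transform in the same way under $u\mapsto\sigma^2u(\sigma\,\cdot)$.

The inequality is due to R.D.~Benguria, I.~Catto, J.~Dolbeault and R.~Monneau \cite{BCDM}, who were led to it by the commutator approach to Lieb--Thirring inequalities \cite{BL} and its fourth order version (see \cite{HLO}). They proved that
\[
-1/4<I<-9/64,
\]
and that $I$ is attained by a sign changing periodic function, but not on $\R$. A shooting experiment gave them $I\approx-0.1580$, and they left a precise theoretical estimate as an open problem. We know of no later improvement of their bounds.

Define polynomials $w_n(k)$ by $w_0=0$, $w_1=1$ and, for $n\ge1$,
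\begin{equation}\label{rec}
2(n+1)(2n-1)\,w_{n+1}=k\,(w_{n-1}-w_n)-(-1)^n\binom4n-\sum_{j=2}^n j\,(5j-n-6)\,w_j\,w_{n+2-j}.
\end{equation}
The first ones are
\[
w_2=1-\frac k4,\qquad w_3=\frac{k-5}9,\qquad w_4=\frac{(k-8)(7k-68)}{1440}.
\]

\begin{theorem}\label{main}
The best constant in \eqref{ineq} is
\[
I=-\frac{16}{\kappa^2},\qquad \kappa=\min\{k>8\,:\,w_n(k)\ge0\ \text{for all } n\ge4\},
\]
and it satisfies
\begin{equation}\label{encl}
-0.1580500<I<-0.1580496.
\end{equation}
Moreover, there is a continuous function $\Phi$ on $\R^2$, with $\Phi(\sigma^2u,\sigma^3p)=\sigma^4\Phi(u,p)$ for $\sigma>0$, such that
\begin{equation}\label{sos}
\int\big(u''^2-u''u^2-I\,u^4\big)\,dx=\int\big(u''-\Phi(u,u')\big)^2\,dx .
\end{equation}
This holds on $\R$ for all $u$ as in \eqref{ineq}, and over a period for all periodic $u\in H^2_{\rm loc}(\R)$.
\end{theorem}

Thus $\kappa$ is the nondecreasing limit of the algebraic numbers obtained by imposing only $w_4,\dots,w_N\ge0$, the first of which is $68/7$. It is also the only root in $(8,32/3)$ of the scalar equation \eqref{match} below. These descriptions are exact, but we have not found an expression of $\kappa$ in terms of classical constants.

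The two bounds of \cite{BCDM} come from the squares of $u''-\frac12u^2$ and of $u''-\frac38u^2-\frac23u'^2/u$. The second square cannot be used across a zero of $u$, and this is the main obstacle. We complete the square separately on $\{u<0\}$ and $\{u>0\}$, for a whole range of constants. What remains is a sum over the zeros of $u$, whose coefficient vanishes exactly at the best constant.

Let $I_d$ be the best constant in $\int(\Delta u)^2-\int u^2\Delta u\ge I_d\int u^4$ for $u\in C_c^\infty(\R^d)$, so that $I_1=I$. The strict bound $I>-1/4$ extends as follows.

\begin{theorem}\label{dim}
One has $I_d>-1/4$ if $d\le5$, and $I_d=-1/4$ if $d\ge6$.
\end{theorem}
We do not determine $I_d$ for $2\le d\le5$.

Completing a square along a field of extremals is the classical method of Weierstrass. A.~Leizarowitz and V.J.~Mizel \cite{LM} used a related decomposition for second order problems on an infinite horizon, and homogeneous value functions are familiar from Fuller's problem \cite{ZB}. The initial value problem \eqref{ode}, its first integral and the substitution $y=|u'|^{3/2}$ appear in \cite[Section~4]{BCDM}. Theorem~\ref{dim} relies on the integral method of B.~Gidas and J.~Spruck \cite{GS}.

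Section~\ref{prel} constructs the two fields of extremals. Section~\ref{proof} proves the formula for $I$ and the identity \eqref{sos}. Section~\ref{num} proves \eqref{encl}, using only Section~\ref{prel}. Theorem~\ref{dim} is proved in Section~\ref{high}.

\section{Preliminary results}\label{prel}

Put $\lambda_*=-I$ and
\[
L_\lambda[u]=u''^2+2uu'^2+\lambda u^4=u''^2-u''u^2+\lambda u^4+(u^2u')'.
\]
By \cite[Lemmas 2 and 3]{BCDM}, $I$ is also the best constant for periodic $H^2_{\rm loc}$ functions of any given period. Hence, integrating over a period,
\begin{equation}\label{per}
\int L_\lambda[u]\,dx\ge(\lambda-\lambda_*)\int u^4\,dx
\end{equation}
for all such $u$. By density, $\lambda\ge\lambda_*$ as soon as $\int L_\lambda[u]\,dx\ge0$ for all trigonometric polynomials.

For $k\ne0$, let $s=4/|k|$, $\lambda=s^2$ and $\epsilon=-\operatorname{sign}k$. Let $U=U_k$ be the even analytic solution of
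\begin{equation}\label{ode}
\begin{gathered}
E:=U''''-2UU''-U'^2+2\lambda U^3=0,\\
U(0)=\epsilon,\quad U''(0)=-\epsilon s,\quad U'(0)=U'''(0)=0.
\end{gathered}
\end{equation}
The quantity $H=2U'U'''-U''^2-2UU'^2+\lambda U^4$ satisfies $H'=2U'E$ and $H(0)=0$, so $H\equiv0$. A direct differentiation shows that
\begin{equation}\label{action}
\mathcal V:=\tfrac17\big(6U'U''-4UU'''+8U^2U'\big)
\quad\text{satisfies}\quad
\mathcal V'=L_\lambda[U]+\tfrac17(H-4UE)=L_\lambda[U].
\end{equation}

Near $x=0$, the variable $t=1-\epsilon U$ is an invertible analytic function of $x^2$. We can therefore write $U'^2=2s\,W(t)$, where $W=W_k$ is analytic and $W=t+O(t^2)$. Then $U''=-\epsilon sW'$ and $U'''=sW''U'$, and $H=0$ becomes
\begin{equation}\label{W}
\mathcal R[W]:=4WW''-W'^2+k(1-t)W+(1-t)^4=0.
\end{equation}
Comparing coefficients gives \eqref{rec}, so that $W_k(t)=\sum_n w_n(k)\,t^n$ near $0$. Conversely, as long as $W_k$ continues as a positive solution of \eqref{W}, it gives back $U_k$ by quadrature. Where $W>0$, the function $y=W^{3/4}$ solves
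\begin{equation}\label{y}
y''=-\tfrac3{16}\big(k(1-t)\,y^{-1/3}+(1-t)^4\,y^{-5/3}\big).
\end{equation}
In particular, a solution can be continued analytically past any finite point near which it is bounded below by a positive constant.

\begin{lemma}{\rm [The arcs reach zero]}\label{arc}
Let $k<0$ or $8<k<32/3$. Then $W=W_k$ extends analytically along $[0,1]$ and is positive on $(0,1]$. Moreover $3W+(1-t)W'>0$ on $[0,1]$, and $W'-(1-t)^2$ has the sign of $8-k$ on $(0,1)$.
\end{lemma}
\proof Write $v=1-t$, and let $(0,t_+)\subset(0,1)$ be the maximal interval on which $W$ is a positive solution. By \eqref{W}, the function $F=W'-v^2$ satisfies
\[
4WF'=F(F+2v^2)+(8-k)\,vW,\qquad F(0)=0,\quad F'(0)=(8-k)/2.
\]
At any zero of $F$ in $(0,t_+)$, $F'$ has the sign of $8-k$. So $F$ has that sign throughout $(0,t_+)$. If $k<0$, then $W$ is increasing and all the claims follow.

Let $8<k<32/3$ and $m=k/4-2\in(0,2/3)$. For $G=vW'+2mW-v^3$, equation \eqref{W} gives
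\[
4vWG'=G\big(G+4(m-1)W+2v^3\big)+4m(2-3m)W^2,
\]
and $G=\frac23m(2-3m)t^2+O(t^3)$. By the same argument, $G>0$ on $(0,t_+)$. Hence $Wv^{-2m}$ is increasing, and $y\ge c\,v^{3m/2}$ near $t_+$ for some $c>0$. This gives $t_+=1$ and, by \eqref{y}, a bound on $y''$ near $1$. If $y$ tended to $0$ at $t=1$, we would have $y=O(v)$, which is impossible since $3m/2<1$. So $W$ extends past $1$ with $W(1)>0$. Finally, $3W+vW'=G+(3-2m)W+v^3>0$. \qed

For these values of $k$, the function $U_k$ has a first positive zero $x_k$, which is simple. Define
\[
\gamma(k)=W_k'(1)\,W_k(1)^{-2/3}.
\]
With $k^{1/3}$ denoting the real cube root, we have
\begin{equation}\label{gam}
U_k''=k^{-1/3}\gamma(k)\,|U_k'|^{4/3}\quad\text{at }x=\pm x_k .
\end{equation}
Since the zero is simple, $\gamma$ is continuous in $k$.

\begin{lemma}{\rm [Completing the square on a half plane]}\label{field}
Let $k$ be as in Lemma~\ref{arc}. On the half plane $\{(u,p):\epsilon u\ge0\}$ there are a $C^1$ function $V_k$ and a continuous function $\Phi_k$ such that, for all $q\in\R$,
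\begin{equation}\label{HJ}
q^2+2up^2+\lambda u^4=(q-\Phi_k)^2+p\,\partial_uV_k+q\,\partial_pV_k .
\end{equation}
They satisfy $\Phi_k(\sigma^2U_k,\sigma^3U_k')=\sigma^4U_k''$ on $[-x_k,x_k]$ for $\sigma>0$, and
\[
\Phi_k(0,p)=k^{-1/3}\gamma(k)\,|p|^{4/3},\qquad V_k(0,p)=\tfrac67\,p\,\Phi_k(0,p).
\]
\end{lemma}
\proof By Lemma~\ref{arc}, $D=3U'^2-2UU''=2s\,(3W+(1-t)W')$ is positive on $[-x_k,x_k]$. The map $(\sigma,x)\mapsto(\sigma^2U(x),\sigma^3U'(x))$ has Jacobian $-\sigma^4D$. Also, $U'|U|^{-3/2}$ has derivative $-\frac\epsilon2|U|^{-5/2}D$, so it maps $(-x_k,x_k)$ monotonically onto $\R$. The map is therefore a diffeomorphism from $(0,\infty)\times[-x_k,x_k]$ onto the half plane minus the origin.

In these coordinates set $\Phi_k=\sigma^4U''(x)$ and $V_k=\sigma^7\mathcal V(x)$, and let both vanish at the origin. By homogeneity they have the stated regularity, and it is enough to check \eqref{HJ} at $\sigma=1$. There, by \eqref{action}, the gradient of $V_k$ is the unique solution of
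\[
2U\,\partial_uV_k+3U'\,\partial_pV_k=7\mathcal V,\qquad U'\,\partial_uV_k+U''\,\partial_pV_k=L_\lambda[U].
\]
Since $H=0$, this solution is $\partial_uV_k=4UU'-2U'''$, $\partial_pV_k=2U''$. Hence $\partial_pV_k=2\Phi_k$ and $p\,\partial_uV_k=2up^2+\lambda u^4-\Phi_k^2$, which is \eqref{HJ}. The values at $u=0$ follow from \eqref{action} and \eqref{gam}. \qed

\begin{corollary}{\rm [The contribution of the zeros]}\label{zeros}
Let $8<k<32/3$ and $\lambda=16/k^2$. Let $u$ be periodic, $C^1$ and piecewise smooth, with finitely many zeros in a period. Put $\Sigma=\frac67k^{-1/3}\sum|u'(x)|^{7/3}$, the sum being over these zeros. Then, over a period,
\begin{align}
\int_{u<0}L_\lambda[u]\,dx&=\int_{u<0}\big(u''-\Phi_k(u,u')\big)^2dx+\gamma(k)\,\Sigma,\label{neg}\\
\int_{u>0}L_\lambda[u]\,dx&=\int_{u>0}\big(u''-\Phi_{-k}(u,u')\big)^2dx+\gamma(-k)\,\Sigma.\label{pos}
\end{align}
Consequently, $\gamma(k)+\gamma(-k)\ge0$ implies $\lambda\ge\lambda_*$, and $\gamma(k)+\gamma(-k)\le0$ implies $\lambda\le\lambda_*$. The last inequality is strict if $\gamma(k)+\gamma(-k)<0$.
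\end{corollary}
\proof Integrate \eqref{HJ}, with $p=u'$ and $q=u''$, on each component of $\{u<0\}$ and of $\{u>0\}$. A simple zero bounds exactly one component of each kind, and a multiple zero contributes nothing. This gives \eqref{neg} and \eqref{pos}.

The first consequence follows by applying these identities to trigonometric polynomials. For the others, join the arc $U_k|_{[-x_k,x_k]}$ to the arc $U_{-k}|_{[-x_{-k},x_{-k}]}$, rescaled so that the slopes agree at the ends, and extend periodically. For this function both squares vanish and $\Sigma>0$, and we conclude by \eqref{per}. \qed

\section{Proof of the main result}\label{proof}

In this section we define $\kappa=4/\sqrt{\lambda_*}$ and show that it is the minimum in Theorem~\ref{main}. We use \eqref{encl}, which is proved in Section~\ref{num}, only through the bounds
\begin{equation}\label{rough}
10<\kappa<\sqrt{108}.
\end{equation}

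\begin{proposition}{\rm [Matching and remainder]}\label{matching}
The number $\kappa$ is the only solution in $(8,32/3)$ of
\begin{equation}\label{match}
\gamma(k)+\gamma(-k)=0.
\end{equation}
Identity \eqref{sos} holds with $\Phi=\Phi_\kappa$ for $u\le0$ and $\Phi=\Phi_{-\kappa}$ for $u\ge0$.
\end{proposition}
\proof By Corollary~\ref{zeros}, $\gamma(k)+\gamma(-k)$ is positive on $(8,\kappa)$ and negative on $(\kappa,32/3)$. By continuity it vanishes at $\kappa$.

Hence $\Phi_{\pm\kappa}$ agree on the axis $u=0$, and so do $V_{\pm\kappa}$. So do their gradients, because $\partial_pV=2\Phi$ and $p\,\partial_uV=-\Phi^2$ on this axis. We obtain $V\in C^1(\R^2)$ such that, for all $u\in H^2_{\rm loc}$,
\[
u''^2-u''u^2-Iu^4=\big(u''-\Phi(u,u')\big)^2+\big(V(u,u')-u^2u'\big)'.
\]
It remains to integrate. On $\R$ there is no boundary term, since $u\in L^4$ and $u''\in L^2$ imply that $u$ and $u'$ tend to $0$ at infinity. \qed

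\begin{proposition}{\rm [Below the threshold]}\label{below}
If $8<k<\kappa$, then $w_n(k)<0$ for some $n\ge4$.
\end{proposition}
\proof Suppose not. Let $R$ be the radius of convergence of $W=\sum w_nt^n$. Since $w_3>0$, on $(0,R)$ the function $W''$ is increasing and $W'$ is convex. Let $(0,t_0)$ be the largest subinterval of $(0,R)$ starting at $0$ on which $W>0$.

Assume first that $t_0=\infty$. Then $W\ge ct^3$ for large $t$, and \eqref{y} gives $y''\le Ct^{1/4}$. Thus $W=O(t^3)$, and $w_n=0$ for all $n\ge4$. But $w_4=0$ forces $k=68/7$, where $70\,w_5=-4/147$. So $t_0$ is finite.

The function $W$ is monotone near $t_0$. If its limit were not $0$, then $t_0=R$ and $W$ would continue analytically past $R$. This contradicts Pringsheim's theorem: a power series whose coefficients are eventually nonnegative is singular at the point $t=R$. Hence $W\to0$ at $t_0$, and $t_0>1$ by Lemma~\ref{arc}. By convexity, $W'$ has a finite limit $\ell\le0$ at $t_0$. As $W''$ is bounded below, \eqref{W} gives $\ell^2\ge(t_0-1)^4>0$.

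It follows that $U=U_k$ increases from $-1$ to $t_0-1>0$ on a bounded interval $[0,T]$, with $U'(T)=0$. The solution is regular at $T$, because $U$, $U'$ and $U''$ stay bounded. The even $2T$-periodic extension of $U|_{[0,T]}$ is in $H^2_{\rm loc}$, and $\lambda>\lambda_*$. So \eqref{per} and \eqref{action} give
\[
0<\int_0^TL_\lambda[U]\,dx=-\tfrac47\,U(T)\,U'''(T).
\]
Thus $U'''(T)<0$, and $W''=U'''/(sU')\to-\infty$ as $t\to t_0$. This is impossible, since $W''$ is increasing. \qed

It remains to show that $w_n(\kappa)\ge0$. For the rest of this section, $k=\kappa$, $W=W_\kappa$ and $\tau=t-1$. Put
\[
\mu=\big(W_k(1)/W_{-k}(1)\big)^{1/3},\qquad t_0=1+\mu.
\]
The function $\mu^3W_{-k}((t_0-t)/\mu)$ solves \eqref{W} on $[1,t_0]$, and by \eqref{match} it has the same value and derivative as $W$ at $t=1$. So $W$ is analytic on $[0,t_0]$ and positive on $(0,t_0)$. By Lemma~\ref{arc}, $W'<0$ on $(1,t_0)$. The value of $w_2(-k)$ gives
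\begin{equation}\label{end}
W(t_0)=0,\qquad W'(t_0)=-\mu^2,\qquad W''(t_0)=(2+k/2)\,\mu.
\end{equation}

\begin{lemma}{\rm [The third derivative]}\label{third}
$W'''\ge k/3$ on $[0,t_0]$.
\end{lemma}
\proof Let $Z=W'''$, and let $\rho=W''/\tau$ for $t\ne1$. The equations $(\mathcal R[W])''=0$ and $\tau(\mathcal R[W])'-\mathcal R[W]=0$ read
\begin{gather}
4WZ'+6W'(Z-k/3)=-S,\qquad S:=2W''^2-k\tau W''+12\tau^2,\label{Z}\\
4W\tau^2\rho'=-W'^2-(2\rho-k)\,\tau^2W'-3\tau^4.\label{rho}
\end{gather}
The function $\zeta=W^{3/2}(Z-k/3)$ vanishes at $0$ and $t_0$, and $\zeta'=-\frac14W^{1/2}S$. It is therefore enough to show that $S$ is first negative and then nonnegative. Write
\[
S=2\tau^2(\rho-\rho_-)(\rho-\rho_+),\qquad\rho_\pm=\tfrac14\big(k\pm\sqrt{k^2-96}\big).
\]
By \eqref{rough}, $\rho_-<k/4<\rho_+<k/3$. By \eqref{rho}, $\rho'<0$ wherever $W'<0$ and $\rho\le k/2$.

On $(1,t_0)$ we have $W'<0$, and $\rho(t_0)=k/2+2$. So $\rho>k/2$ and $S>0$ on this interval.

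At $t=0$ we have $Z=\frac23(k-5)>k/3$, so $S(0)<0$ by \eqref{Z}. If $S$ has no zero in $(0,1)$, we are done. Otherwise let $t_1$ be its first zero. On $(0,t_1)$ we have $\zeta>0$, hence $\tau\rho'=Z-\rho>k/3-\rho_+>0$. So $\rho$ decreases there, and $\rho(t_1)=\rho_-$. At any point of $(0,1)$ where $\rho<k/4$, equation \eqref{W} gives
\[
W'^2=\tau^4+4W\tau\,(\rho-k/4)>\tau^4.
\]
Since $W'<\tau^2$ by Lemma~\ref{arc}, this forces $W'<0$, and therefore $\rho'<0$. Thus $\rho<\rho_-$ and $S>0$ on $(t_1,1)$. \qed

\begin{proposition}{\rm [Positivity at the threshold]}\label{posit}
For all $n\ge4$, $W^{(n)}\ge0$ on $[0,t_0]$. In particular $w_n(\kappa)\ge0$.
\end{proposition}
\proof Let $a_n(t)=W^{(n)}(t)/n!$, so that $a_3\ge k/18$. For $n\ge4$, differentiating \eqref{W} $n$ times gives $\mathcal L_na_n=-r_n$, where
\[
\mathcal L_nf=4Wf''+(4n-2)W'f'+\big[(2n^2-4n+4)W''-k\tau\big]f
\]
and
\[
r_4=15a_3^2-ka_3+1,\qquad r_n=\sum_{\substack{i+j=n+2\\ i,j\ge3}}c_{ij}\,a_ia_j-k\,a_{n-1}\quad(n\ge5).
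\]
Here $c_{ij}=2i(i-1)+2j(j-1)-ij>0$. We have $r_4\ge1-k^2/108>0$. For $n\ge5$, the terms with $i=3$ or $j=3$ add up to $(4n^2-18n+38)\,a_3a_{n-1}$, and $(4n^2-18n+38)\,a_3\ge48k/18>k$. Hence $r_n\ge0$ if $a_4,\dots,a_{n-1}\ge0$. By induction, it suffices to prove that $\mathcal L_nf\le0$ implies $f\ge0$ for $f$ smooth on $[0,t_0]$.

Let $h=t_0-t$, $\nu=n-2\ge2$ and $g=h^{-\nu}$. Expand $W$, $W'$ and $W''$ at $t_0$ by Taylor's formula with integral remainder, using \eqref{end} and $\tau=\mu-h$. This gives
\[
h^{\nu+1}\mathcal L_ng=-2\nu\mu^2+(k+8)\,\mu h+h^2\Big(k-\int_0^1K(\theta)\,W'''(t+\theta h)\,d\theta\Big),
\]
where $K(\theta)=2\nu^2(1-\theta)^2+2\nu(1-\theta)(2-\theta)+4>0$. Since $\int_0^1K=\frac23\nu^2+\frac53\nu+4\ge10$, Lemma~\ref{third} yields
\[
h^{\nu+1}\mathcal L_ng\le-4\mu^2+(k+8)\,\mu h-\tfrac73\,kh^2<0.
\]
The last inequality holds because $3(k+8)^2<112\,k$ by \eqref{rough}.

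Suppose that $\mathcal L_nf\le0$ and that $f$ is negative somewhere. Since $f/g\to0$ at $t_0$, the quotient has a negative minimum $-c$ at some $t_1\in[0,t_0)$. Then $\phi=f+cg$ is nonnegative, vanishes at $t_1$, and satisfies $\mathcal L_n\phi<0$. However, $\mathcal L_n\phi(t_1)$ equals $4W\phi''(t_1)\ge0$ if $t_1>0$, and $(4n-2)\phi'(0)\ge0$ if $t_1=0$. This is a contradiction. \qed

Propositions \ref{matching}, \ref{below} and \ref{posit}, together with \eqref{encl}, prove Theorem~\ref{main}.

\section{A rigorous computation of the constant}\label{num}

We now prove \eqref{encl}. Throughout this section,
\[
k=10.06151,\qquad\lambda=16/k^2=0.158049692\ldots
\]
The two tables contain rounded values of rational numbers given by explicit recursions. All truncation errors are estimated below.

\begin{lemma}{\rm [The negative arc]}\label{numneg}
$11.123112<-\gamma(k)^3<11.123185$.
\end{lemma}
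\proof Recursion \eqref{rec} gives $w_2=-1.5153775$, $w_3=0.56239$, and the following values of $10^9w_n$, each within one unit of the last digit.
\[
\begin{array}{rr|rr|rr|rr}
n&&n&&n&&n&\\\hline
4&3479614.14&13&9717.67&22&215.41&31&7.91\\
5&1288027.34&14&6087.65&23&146.68&32&5.58\\
6&563380.59&15&3870.35&24&100.40&33&3.94\\
7&273300.67&16&2492.17&25&69.04&34&2.79\\
8&142309.18&17&1622.62&26&47.69&35&1.98\\
9&78024.72&18&1066.81&27&33.07&36&1.408\\
10&44494.10&19&707.46&28&23.01&37&1.004\\
11&26170.92&20&472.78&29&16.07&&\\
12&15783.57&21&318.13&30&11.26&&
\end{array}
\]
For $P=\sum_{n\le36}w_nt^n$ we get
\[
P(1)=0.052950647\pm10^{-9},\quad P'(1)=-0.31476765\pm10^{-8},\quad P''(1)=0.467782\pm10^{-6}.
\]
Since $w_3,\dots,w_{36}>0$, the functions $P/t$ and $P'$ are convex on $[0,1]$, and $P'\ge1+2w_2t+3w_3t^2$. Also $4P''+k(1-t)$ is increasing. It follows that, on $[0,1]$,
\[
P\ge t\,\big(0.05295+0.36(1-t)\big),\qquad|P'|\le1,\qquad|4P''+k(1-t)|\le3.
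\]
By \eqref{rec},
\[
t^{-36}\,\mathcal R[P]=-5254\,w_{37}+(4848\,w_3-k)\,w_{36}\,t+(\text{a polynomial with nonnegative coefficients}).
\]
This is increasing on $[0,1]$, and its value at $1$ is $4P(1)P''(1)-P'(1)^2<-10^{-6}$. Therefore
\[
|\mathcal R[P]|\le10^{-6}\,(5.29-3.82\,t)\,t^{36}\quad\text{on }[0,1].
\]

The error $e=W_k-P$ satisfies
\[
4W_k\,e''=-\mathcal R[P]+(2P'+e')\,e'-\big(4P''+k(1-t)\big)\,e.
\]
We claim that $|e''|\le10^{-5}t^{35}$ on $[0,1]$. This holds near $0$, because $1332\,w_{37}<10^{-5}$. If it holds on $[0,t_1]$, then on this interval $|e'|\le10^{-5}t^{36}/36$ and $|e|\le10^{-5}t^{37}/1332$, so that
\[
|e''|\le10^{-6}\,t^{35}\,\frac{2.06+3.82(1-t)}{0.2116+1.44(1-t)}\le0.98\cdot10^{-5}\,t^{35}.
\]
The claim follows by continuity. Hence
\[
W_k(1)=0.052950647\pm10^{-8},\qquad W_k'(1)=-0.31476765\pm3\cdot10^{-7},
\]
which gives the bounds on $\gamma(k)^3=W_k'(1)^3/W_k(1)^2$. \qed

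\begin{lemma}{\rm [The positive arc]}\label{numpos}
$11.123075<\gamma(-k)^3<11.123094$.
\end{lemma}
\proof Write $U_{-k}=\sum b_n\xi^n$ with $\xi=x^2/4$. By \eqref{ode}, $b_0=1$, $b_1=-8/k$ and, for $m\ge1$,
\[
4m(m+1)(4m^2-1)\,b_{m+1}=16\sum_{i+j=m}j(m+j-1)\,b_ib_j-32\lambda\sum_{i+j+l=m-1}b_ib_jb_l.
\]
The values of $10^{10}b_n$, each within two units, are as follows.
\[
\begin{array}{rr|rr|rr}
n&&n&&n&\\\hline
1&-7951092828&7&-13460332&13&-6843\\
2&-7408057791&8&-6002872&14&-2474\\
3&-1078416206&9&-553305&15&-147\\
4&472819484&10&317904&16&139\\
5&248960586&11&126452&17&46\\
6&28039505&12&9508&&
\end{array}
\]
We have $|b_n|\le Cr^n$ for all $n$, with $C=5.3$ and $r=3/8$. For $n\le17$ this is read from the table. Since $\sum_{j=0}^mj(m+j-1)=m(m+1)(5m-2)/6$, the induction step reduces to
\[
\frac{2C}{3r}\,(5m-2)+\frac{4\lambda C^2}{r^2}\le4m^2-1,
\]
which holds for $m\ge17$.

Let
\[
A_0=\sum b_n\xi^n,\qquad A_1=\sum n\,b_n\xi^n,\qquad A_2=\sum n(2n-1)\,b_n\xi^n.
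\]
For $0\le\xi\le0.731$, the terms with $n\ge18$ contribute at most $6\cdot10^{-10}$, $1.1\cdot10^{-8}$ and $3.8\cdot10^{-7}$ respectively, and $A_0$ is decreasing. At $\xi=0.7308543$ the sums over $n\le17$ are
\[
-1.3\cdot10^{-8}\pm10^{-9},\qquad-1.41777789\pm10^{-8},\qquad-2.96691580\pm3\cdot10^{-8}.
\]
Within $10^{-7}$ of this point, $A_0'<-1.9$, $|A_1'|<4$ and $|A_2'|<7$. So the first zero of $A_0$ is $\xi_0=0.7308543\pm10^{-8}$, and
\[
A_1(\xi_0)=-1.4177779\pm10^{-7},\qquad A_2(\xi_0)=-2.9669158\pm5\cdot10^{-7}.
\]
Since $U_{-k}'=A_1/\sqrt\xi$ and $U_{-k}''=A_2/(2\xi)$, formula \eqref{gam} gives
\[
\gamma(-k)^3=\frac{k\,|A_2(\xi_0)|^3}{8\,\xi_0\,A_1(\xi_0)^4},
\]
and the bounds follow. \qed

\noindent{\sl Proof of \eqref{encl}.} By the two lemmas,
\[
\gamma(k)=-(1+\theta)\,\gamma(-k)\quad\text{with}\quad0<\theta<3.3\cdot10^{-6}.
\]
Thus $\gamma(k)+\gamma(-k)<0$, and Corollary~\ref{zeros} gives $\lambda_*>\lambda>0.1580496$.

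For the other bound, let $u\not\equiv0$ be a trigonometric polynomial. By \eqref{neg} and \eqref{pos}, $\int L_\lambda[u]\ge-\theta\,\gamma(-k)\,\Sigma$. On the other hand, an integration by parts on $\{u<0\}$ and \eqref{pos} give
\[
\int L_{1/4}[u]\ge\int_{u<0}\big(u''-\tfrac12u^2\big)^2+\int_{u>0}L_\lambda[u]\ge\gamma(-k)\,\Sigma.
\]
Hence $\int L_\lambda[u]+\theta\int L_{1/4}[u]\ge0$, and therefore
\[
\lambda_*\le\frac{\lambda+\theta/4}{1+\theta}<0.158049693+0.092\cdot3.3\cdot10^{-6}<0.1580500 .
\]
This proves \eqref{encl}. \qed

\section{Higher dimensions}\label{high}

\noindent{\sl Proof of Theorem~\ref{dim}.} With $f=\Delta u-\frac12u^2$ we have $(\Delta u)^2-u^2\Delta u=f^2-\frac14u^4$, so $I_d\ge-1/4$. Testing with $u(x)\chi(x_{d+1})$, where $\chi=1$ on a long interval and has transition layers of fixed shape, shows that $I_{d+1}\le I_d$. On $\R^6$, the Aubin--Talenti function $u=-48(1+|x|^2)^{-2}$ satisfies $f=0$, and truncating it gives $I_6=-1/4$.

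It remains to prove $\int u^4\le C\int f^2$ in dimension $5$. We do so for smooth functions on an arbitrary flat torus, with $C$ independent of the torus. This covers $C_c^\infty(\R^5)$.

\medskip\noindent{\sl Functions of one sign.} Let $w>0$ be smooth, and put $F=\Delta w+\frac12w^2$ and $Q=|\nabla w|^2/w$. Integrate the inequality $5|M|^2\ge(\operatorname{tr}M)^2$ for $M=D^2w-\frac65\,\nabla w\otimes\nabla w/w$. Using
\[
\int|D^2w|^2=\int(\Delta w)^2,\qquad 2\int\frac{D^2w(\nabla w,\nabla w)}w=\int(Q^2-Q\,\Delta w),
\]
we obtain
\[
4\int(\Delta w)^2+\frac{42}5\int Q\,\Delta w-\frac6{25}\int Q^2\ge0.
\]
Substitute $\Delta w=F-\frac12w^2$ and $\int w^2Q=\frac14\int w^4-\frac12\int w^2F$. Since $\frac{42}5QF-\frac6{25}Q^2\le\frac{147}2F^2$, this gives
\[
\int w^4\le-38\int w^2F+1550\int F^2,\qquad\text{hence}\qquad\|w\|_4^2\le63\,\|F\|_2.
\]

\noindent{\sl General functions.} Given $u$ and $\delta>0$, let $g=(f^2+\delta^2)^{1/2}$. The equation $-\Delta h+\frac12h^2=g$ has a smooth positive solution, since $\sqrt{2\min g}$ and $\sqrt{2\max g}$ are a subsolution and a supersolution. Multiplying it by $h^2$ gives $\|h\|_4\le G:=(2\|g\|_2)^{1/2}$.

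The function $w=h-u$ satisfies $\Delta w=\frac12(h^2-u^2)-g-f$. This is negative wherever $w\le0$, so $\min w>0$. Moreover $F=hw-g-f$, and thus $\|F\|_2\le G\|w\|_4+G^2$. The first step gives $\|w\|_4\le64\,G$, and so $\|u\|_4\le65\,G$. Letting $\delta\to0$, we conclude that $\int u^4\le4\cdot65^4\int f^2$. \qed

\end{document}
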